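# Threshold Sampling through Queues for Ornstein–Uhlenbeck Processes with Arbitrary Lévy Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ornee and Sun proved that a Gaussian Ornstein–Uhlenbeck (OU) process, monitored through a queue, is best sampled when the server is idle and the estimation error has reached a threshold. We show that this structure needs no assumption on the shape of the noise. For every mean-reverting scalar OU process driven by Lévy noise of finite variance, the optimal rule for sampling at an idle server uses one threshold for positive errors and one for negative errors. The jumps may be skewed, multimodal or discrete. The result covers general service times and a sampling rate constraint, and competing policies need not be regenerative. The range of the mean-reversion rate is sharp: at every negative rate, threshold policies can be strictly suboptimal. We also prove threshold optimality in every dimension, for isotropic noise and, without mean reversion, for all symmetric noise.

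## I. Introduction

A sensor that reports through a slow channel must decide when a new sample is worth sending. Ornee and Sun [1] answered this question for the Gaussian OU process and a queue with i.i.d. service times. Their optimal sampler waits until the server is idle and the magnitude of the error reaches a threshold. They proposed extending this structure to more general signals, such as Feller processes.

Many monitored signals jump. The standard mean-reverting model for them is the Lévy-driven OU process
$$dX_t=(m-\theta X_t)\,dt+dL_t. \tag{1}$$
Jumps put the threshold structure in doubt. If the error is close to the size of a likely jump, that jump may cancel it at no cost. Waiting could then be right at a large error and wrong at a smaller one. The free-boundary problem also becomes nonlocal, so the explicit calculation of [1] is unavailable.

We obtain the following results.

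- For scalar signals with $\theta\ge0$, a two-threshold policy is optimal for **every** Lévy noise of finite variance, with or without a rate constraint (Theorems 1 and 2). The main tool is an inequality for occupation measures of autoregressions with arbitrary noise (Lemma 3).
- The same theorems cover vector signals of any dimension in two cases. Isotropic noise gives a single threshold. For $\theta=0$, any symmetric noise gives a threshold that depends on the direction of the error.
- The main theorem of [1] is recovered, without its restriction to regenerative policies (Theorem 3).
- For every $\theta<0$, threshold policies can be strictly suboptimal, even with symmetric noise (Theorem 4). So the structure does not extend to all Feller processes.

### A. Related Work

The queueing formulation is due to Sun, Polyanskiy and Uysal [2], who treated the Wiener process. It was extended to stable OU processes in [1], unstable ones in [3], and lossy channels in [4]. The signals in these works are Gaussian. Multidimensional Gaussian signals without delay were studied in [5], [6].

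Guo and Kostina [7] treat continuous processes whose innovations have even, quasi-concave densities. The discrete-time threshold theorems in [8]–[10] also use symmetric unimodal noise. These papers optimize the estimator as well, whereas we keep the estimator of [1].

For processes with jumps, Rosenbaum and Tankov [11] optimize discretization times asymptotically within the class of hitting times. In the related cash balance problem, Neave [12] showed that two-sided policies can fail for convex losses. His positive result assumes quasi-concave densities.

Our reduction to one stopping problem per sample follows [1], [2], which build on Dinkelbach's method [13]. The function $J$ below is a Gittins index [14]. Splitting a path at its maximum and reversing the steps of a walk are classical devices [15, Ch. XII].

## II. Model and Formulation

### A. System Model

In (1), $L$ is a Lévy process in $\mathbb R^d$ with $\mathbb EL_1=0$ and $\sigma^2=\mathbb E|L_1|^2\in(0,\infty)$. The vectors $m$ and $X_0$ are known constants. Except in Theorem 4, $\theta\ge0$.

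Sample $i$ is taken at time $S_i$. It enters a first-come, first-served server at $A_i=\max\{S_i,D_{i-1}\}$ and is delivered at $D_i=A_i+Y_i$. We set $S_0=A_0=0$. Deliveries are acknowledged at once.

The service times $Y_i$ are i.i.d., independent of $L$, and satisfy $0<\mathbb EY_i<\infty$. If $\theta=0$, we also assume $\mathbb EY_i^2<\infty$. The letters $Y,Y'$ denote independent copies of $Y_i$.

### B. Sampling Policies

Let $\mathcal F^i$ be the usual augmentation of the filtration of $L$, enlarged at time $0$ by $Y_0,\dots,Y_i$ and an independent random seed. The class $\Pi$ consists of the nondecreasing sequences $(S_i)$ in which $S_{i+1}$ is an $\mathcal F^i$-stopping time. It contains every causal randomized policy. The subclass $\Pi_1$ samples only at an idle server, that is, $S_{i+1}\ge D_i$.

### C. Estimator

As in [1], the estimator predicts from the last delivered sample and draws no inference from silence. For $t\in[D_i,D_{i+1})$, $\hat X_t$ solves (1) without noise, starting from $X_{S_i}$ at time $S_i$. Before $D_0$ it starts from $X_0$.

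The error $\varepsilon_t=X_t-\hat X_t$ therefore evolves between deliveries like
$$O_t=e^{-\theta t}x+\int_0^te^{-\theta(t-s)}dL_s .$$
We write $\mathbb E_x$ when $O_0=x$. Then
$$\mathbb E_x|O_t|^2=e^{-2\theta t}|x|^2+w(t),\qquad w(t)=\sigma^2\int_0^te^{-2\theta s}ds. \tag{2}$$

### D. Problem Formulation

With $N(T)=\#\{i:S_i\le T\}$, the problem is
$$\mathsf{mse}_{\rm opt}=\inf_{\pi\in\Pi_1}\limsup_{T\to\infty}\frac1T\,\mathbb E\int_0^T|\varepsilon_t|^2dt
\quad\text{s.t.}\quad\limsup_{T\to\infty}\frac{\mathbb EN(T)}T\le f_{\max}. \tag{3}$$
For regenerative policies, this constraint agrees with the one in [1]. The class $\Pi$ is treated in Theorem 3.

## III. Main Results

We consider three cases.

- **Case 1.** $d=1$, $\theta\ge0$, and $L$ is arbitrary.
- **Case 2.** $d\ge1$, $\theta\ge0$, and the law of $L$ is invariant under orthogonal maps.
- **Case 3.** $d\ge1$, $\theta=0$, and $-L$ has the same law as $L$.

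Put $\mathsf{mse}_Y=\mathbb Ew(Y)$, $\mathsf{mse}_\infty=w(\infty)\in(0,\infty]$ and $\varrho=\mathbb Ee^{-2\theta Y}$. The map
$$c(\beta)=(\beta-\mathsf{mse}_Y)/\varrho$$
takes $(\mathsf{mse}_Y,\mathsf{mse}_\infty)$ onto $(0,\mathsf{mse}_\infty)$. Define
$$J(x)=\inf_\tau\frac{\mathbb E_x\int_0^\tau|O_t|^2dt}{\mathbb E_x\tau},$$
where $\tau$ ranges over bounded stopping times of positive mean. For a unit vector $u$, the thresholds are
$$v(\beta,u)=\inf\{r\ge0:J(ru)\ge c(\beta)\},\qquad \bar v(\beta,u)=\sup\{r\ge0:J(ru)\le c(\beta)\}.$$
We will see that $\sqrt{c(\beta)}\le v\le\bar v<\infty$. In Case 3, also $\bar v\le\sqrt{3c(\beta)}$.

### A. Sampling without Rate Constraint

Consider the policy
$$S_{i+1}=\inf\{t\ge D_i:\ \varepsilon_t\neq0,\ |\varepsilon_t|\ge v(\beta,\varepsilon_t/|\varepsilon_t|)\}. \tag{4}$$
Under this policy, let
$$T(\beta)=\mathbb E[D_{i+1}-D_i],\qquad f(\beta)=\mathbb E\int_{D_i}^{D_{i+1}}|\varepsilon_t|^2dt-\beta T(\beta).$$

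**Theorem 1.** *In each of Cases 1–3, $f$ has a unique root $\beta_0$ in $(\mathsf{mse}_Y,\mathsf{mse}_\infty)$. If $f_{\max}=\infty$, then (4) with $\beta=\beta_0$ solves (3), and $\mathsf{mse}_{\rm opt}=\beta_0$.*

In Case 1, policy (4) samples as soon as the server is idle and the error lies outside the interval $(-v(\beta,-1),v(\beta,1))$. In Case 2, the threshold does not depend on $u$.

### B. Sampling with Rate Constraint

With jumps, $T$ need not be continuous, so we use a second rule:
$$S_{i+1}=\inf\{t\ge D_i:\ \varepsilon_t\ne0,\ |\varepsilon_t|>\bar v(\beta,\varepsilon_t/|\varepsilon_t|)\}. \tag{5}$$
Let $\bar T(\beta)$ be its mean time between deliveries.

**Theorem 2.** *Assume one of Cases 1–3. If $T(\beta_0)\ge1/f_{\max}$, the policy of Theorem 1 solves (3). Otherwise there are $\beta\in[\beta_0,\mathsf{mse}_\infty)$ and $p\in[0,1]$ such that*
$$pT(\beta)+(1-p)\bar T(\beta)=1/f_{\max}. \tag{6}$$
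*It is then optimal to use (4) with probability $p$ and (5) with probability $1-p$, independently for each sample. The optimal value is $\mathsf{mse}_{\rm opt}=\beta+f_{\max}f(\beta)$.*

### C. Special Case: Unimodal and Gaussian Noise

**Theorem 3.** *Let $d=1$, and let every $L_t$ be symmetric and unimodal. Then the policies of Theorems 1 and 2 are optimal in the whole class $\Pi$. If $L$ is a Brownian motion and $\theta>0$, then*
$$v=\bar v=\frac{\sigma}{\sqrt\theta}\,G^{-1}\!\left(\frac{\mathsf{mse}_\infty-\mathsf{mse}_Y}{\mathsf{mse}_\infty-\beta}\right),\qquad G(x)=\frac{e^{x^2}}x\int_0^xe^{-t^2}dt.$$
*If $L$ is a Brownian motion and $\theta=0$, then $v=\bar v=\sqrt{3c(\beta)}$.*

These are the thresholds of [1] and [2]. In particular, the upper bound in Case 3 is attained.

### D. Unstable Signals

For $d=1$, call a policy in $\Pi_1$ a *threshold policy* if it waits until the error leaves a bounded interval containing $0$. The interval may be drawn, independently for each sample, from a fixed distribution on finitely many intervals.

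**Theorem 4.** *For every $\theta<0$, there are a scalar symmetric compound Poisson process $L$, a constant service time and a rate $f_{\max}$ with the following property. Some feasible policy in $\Pi_1$ has an MSE strictly below the infimum over all feasible threshold policies.*

### E. Discussion of the Results

For Gaussian noise, thresholds are optimal for either sign of $\theta$ [3]. Theorems 2 and 4 show that they are optimal for all scalar Lévy noises of finite variance exactly when $\theta\ge0$.

The function $J$ depends only on the signal. The channel and the rate constraint select one of its level sets. We have no closed form for $J$ in general.

Outside Theorem 3, optimality is proved within $\Pi_1$. For policies that queue their samples, Lemma 6 gives a lower bound, which we have not shown to equal $\mathsf{mse}_{\rm opt}$ for every noise.

## IV. Proof of the Main Results

The proof of Theorems 1 and 2 has four steps:

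1. We express the cost of one sample through a stopping problem.
2. We determine the shape of the waiting region in discrete time. This is the main step.
3. We transfer that shape to continuous time.
4. We prove a matching lower bound for arbitrary policies.

Theorems 3 and 4 are proved in Appendices F and G.

### A. Preliminaries

For $c\ge0$ and $\eta>0$, let
$$V_c(x)=\sup_{\tau\text{ bounded}}\mathbb E_x\int_0^\tau(c-|O_t|^2)\,dt,\qquad
V^\eta_c(x)=\sup_{\tau\le\infty}\mathbb E_x\int_0^\tau e^{-\eta t}(c-|O_t|^2)\,dt.$$
The function $V_c(x)$ is convex and nondecreasing in $c$, and $V_0=0$. Moreover, $V_c(x)>0$ if and only if $J(x)<c$. Discounting amounts to truncating $\tau$ at an independent exponential time, so $V_c^\eta\uparrow V_c$ as $\eta\downarrow0$.

Define
$$\tau_c=\inf\{t\ge0:J(O_t)\ge c\},\qquad\bar\tau_c=\inf\{t\ge0:J(O_t)>c\}.$$

**Lemma 1.** *Let $0<c<\mathsf{mse}_\infty$.*

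*(a) $J$ is continuous, and $J(x)\le|x|^2$.*

*(b) $V_c$ is bounded, and the set $\{J<c\}$ is bounded.*

*(c) For each $x$, $V_s(x)\to\infty$ as $s\uparrow\mathsf{mse}_\infty$.*

*(d) Both $\tau_c$ and $\bar\tau_c$ attain $V_c(x)$, and their means are bounded in $x$. Also, $\tau_s\uparrow\tau_c$ as $s\uparrow c$, and $\tau_s\downarrow\bar\tau_c$ as $s\downarrow c$.*

*Proof.* See Appendix A. ∎

The discrete-time model is
$$\xi_{n+1}=\alpha\xi_n+W_{n+1},$$
with $\alpha\in(0,1]$ and i.i.d. noise. Fix a discount factor $\zeta\in(0,1)$, and put
$$P\varphi(x)=\mathbb E\varphi(\alpha x+W),\qquad\lambda=\zeta\alpha,\qquad\mathcal L\varphi=\lambda P\varphi-\varphi .$$
For bounded $\varphi$ and any stopping time $\tau$,
$$\mathbb E_x[\lambda^\tau\varphi(\xi_\tau)]-\varphi(x)=\mathbb E_x\sum_{n<\tau}\lambda^n\mathcal L\varphi(\xi_n). \tag{7}$$

Let $U_c(x)=\sup_\tau\mathbb E_x\sum_{n<\tau}\zeta^n(c-|\xi_n|^2)$. This is the unique bounded solution of
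$$U_c=\max\{0,-q_c\},\qquad q_c(x)=|x|^2-c-\zeta PU_c(x). \tag{8}$$
It is attained by the exit time from $C_c=\{U_c>0\}$.

To approximate $O$, take an independent standard Brownian motion $B$ and set
$$O^\delta_t=O_t+\delta\int_0^te^{-\theta(t-s)}dB_s.$$
Then $\xi_n=O^\delta_{n\delta}$ has the above form with $\alpha=e^{-\theta\delta}$. Its noise has a smooth density with bounded derivatives. Let $U_c^\delta$ be its value function for $\zeta=e^{-\eta\delta}$.

**Lemma 2.** *As $\delta\downarrow0$, $\delta U_c^\delta\to V_c^\eta$ locally uniformly. The functions $V_c^\eta$ and $V_c$ are the same for every filtration in which the increments of $L$ are independent of the past.*

*Proof.* See Appendix B. ∎

### B. The Per-Sample Problem

Suppose that a policy in $\Pi_1$ uses the same waiting rule $\tau$, of finite mean, after every delivery. Measured from $S_i$, the interval $[D_i,D_{i+1}]$ is $[Y,Y+\tau+Y']$. Split it at $Y+Y'$. Since $Y'$ is independent of $(Y,\tau,O)$, equation (2) gives
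$$F(\tau):=\mathbb E\int_{D_i}^{D_{i+1}}(|\varepsilon_t|^2-\beta)\,dt
=\mathbb E_0\int_Y^{Y+Y'}(|O_t|^2-\beta)\,dt-\varrho\,\mathbb E_0\int_0^\tau\big(c(\beta)-|O_{Y+t}|^2\big)dt. \tag{9}$$

The sampling times form a renewal process. Hence the policy has
$$\text{sampling rate}=\frac1{\mathbb E[Y+\tau]},\qquad\text{MSE}=\beta+\frac{F(\tau)}{\mathbb E[Y+\tau]}. \tag{10}$$
Indeed, the costs of the intervals $[D_i,D_{i+1}]$ are stationary and 1-dependent, and the $i$-th cost is independent of $S_i$. Summing over $\{i:S_i\le T\}$ gives the upper bound on the MSE. The strong law and Fatou's lemma give the lower bound. Equations (9) and (10) also hold for $\theta<0$ when their terms are finite.

### C. The Waiting Region in Discrete Time

The first lemma says that a chain started at or above the top of an interval has a higher mean position than a chain started uniformly in it.

**Lemma 3.** *Let $d=1$, and let $W$ have any law. For $a<b$, put*
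$$\mathcal G\varphi(z)=\mathbb E_z\sum_{n<\tau}\lambda^n\varphi(\xi_n),\qquad\tau=\min\{n\ge1:\xi_n\notin[a,b]\}.$$
*Write $y$ for the identity function. Then, for every $x\ge b$,*
$$\frac{\mathcal Gy(x)}{\mathcal G1(x)}>\frac{\int_a^b\mathcal Gy(z)\,dz}{\int_a^b\mathcal G1(z)\,dz}.$$

*Proof.* Translating the state only changes the law of $W$, so take $[a,b]=[0,\ell]$. For $r\in[0,\ell]$, define $\mathcal G_r$ and $\tau(r)$ in the same way from the interval $[0,r]$. Set
$$\nu_r(\varphi)=\frac{\mathcal G_r\varphi(r)}{\mathcal G_r1(r)},\qquad
\kappa_r=\frac{\mathbb E_r[\lambda^{\tau(r)};\xi_{\tau(r)}<0]}{\mathcal G_r1(r)},\qquad
Z(r)=\int_0^r\mathcal G_r1(z)\,dz.$$
Define $\nu$ and $\kappa$ like $\nu_\ell$ and $\kappa_\ell$, but with starting point $x$. Both $\nu_r$ and $\nu$ are probability measures on $[0,\infty)$. Write $\bar\nu(r)=\nu((r,\infty))$.

Suppose that a bounded function $\varphi$ vanishes on $[r,\infty)$ and equals a constant $\varphi_-$ on $(-\infty,0)$. Then (7) gives
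$$\nu_r(\mathcal L\varphi)=\kappa_r\varphi_-,\qquad\nu(\mathcal L\varphi)=\kappa\varphi_-. \tag{11}$$

*Step 1: exit rates.* We show that
$$0\le\kappa_r-\kappa\le\kappa_r\bar\nu(r). \tag{12}$$
Consider the capped chain $z\mapsto\min\{\alpha z+W,r\}$. For $z\in[0,r]$, let $g(z)=\mathbb E_z\lambda^{n_0}$, where $n_0$ is the first time this chain is negative. Extend $g$ by $1$ below $0$ and by $g(r)$ above $r$.

Coupling with the same noise shows that $g$ is nonincreasing. Also, $g(r)\le\lambda<1$ and $\mathcal Lg=0$ on $[0,r]$. Hence $\varphi=(g-g(r))/(1-g(r))$ has $\varphi_-=1$, and $\mathcal L\varphi$ is constant on $[0,r]$. By (11), that constant is $\kappa_r$.

For $z>r$, we have $0\le\mathcal L\varphi(z)=\lambda P\varphi(z)\le\lambda P\varphi(r)=\kappa_r$. The second identity in (11) now yields $\kappa_r(1-\bar\nu(r))\le\kappa\le\kappa_r$, which is (12).

*Step 2: means.* We show that
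$$\nu_r(y)\le\nu(y\wedge r)+\kappa_r\bar\nu(r)Z(r). \tag{13}$$
Let
$$\chi(z)=1_{[0,r]}(z)\,\mathbb E_z\sum_{n<\tau(r)}(\lambda\alpha)^n,\qquad\psi(z)=\int_z^\infty\chi(s)\,ds.$$
Since $\alpha\le1$, we have $0\le\psi_-\le Z(r)$. A change of variables gives
$$\mathcal L\psi(z)=\int_z^\infty(\lambda\alpha P\chi-\chi)(s)\,ds.$$
The integrand equals $-1$ on $[0,r]$ and is nonnegative above $r$. So, for some constant $k$, we have $\mathcal L\psi(z)\le z\wedge r+k$ on $[0,\infty)$, with equality on $[0,r]$. By (11),
$$\kappa_r\psi_-=\nu_r(y)+k,\qquad\kappa\psi_-\le\nu(y\wedge r)+k.$$
Subtract and use (12) to obtain (13).

*Step 3: splitting at the maximum.* Define the measure
$$\mu(E)=\int_0^\infty\sum_{n\ge0}\lambda^n\,\mathbb P_z(\xi_n\in E,\ 0\le\xi_j<\xi_n\text{ for all }j<n)\,dz.$$
Split each finite path in $[0,r]$ at the first time it attains its maximum $s$. The rest of the path starts at $s$ and stays in $[0,s]$. Thus, for bounded $\varphi$,
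$$\int_0^r\mathcal G_r\varphi(z)\,dz=\int_{[0,r]}\mathcal G_s\varphi(s)\,\mu(ds)=\int_{[0,r]}\nu_s(\varphi)\,dZ(s). \tag{14}$$
The second equality follows from the first with $\varphi=1$. Taking $\varphi=\lambda P1_{(-\infty,0)}$ gives
$$\Lambda(r):=\int_0^r\mathbb E_z[\lambda^{\tau(r)};\xi_{\tau(r)}<0]\,dz=\int_{[0,r]}\kappa_s\,dZ(s).$$

*Step 4: a pathwise bound.* We show that, as measures,
$$\kappa_s\,dZ(s)\le\lambda\,ds. \tag{15}$$
Drive all starting points by the same noise, so that $\xi_n(z)=\alpha^nz+\xi_n(0)$. Let $n(z)$ be the first time that $\xi_n(z)<0$; it is nondecreasing in $z$. Let $M(z)=\sup_{n<n(z)}\xi_n(z)$. For $r<r'$,
$$\Lambda(r')-\Lambda(r)=\mathbb E\int_E\lambda^{n(z)}dz,\qquad E=\{z\ge0:n(z)<\infty,\ r<M(z)\le r'\}.$$

Take $z<z'$ in $E$, and choose $n<n(z)$ with $\xi_n(z)>r$. Since $n<n(z')$, we have $\xi_n(z')\le r'$. Hence $\alpha^n(z'-z)\le r'-r$. Because $\lambda\le\alpha$,
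$$\int_z^{z'}\lambda^{n(s)}ds\le\lambda^{n+1}(z'-z)\le\lambda(r'-r).$$
Let $z\to\inf E$ and $z'\to\sup E$. This gives $\Lambda(r')-\Lambda(r)\le\lambda(r'-r)$. As $\Lambda(0)=0$, (15) follows.

*Step 5: conclusion.* We have $\nu(y)-\nu(y\wedge s)\ge\int_s^\ell\bar\nu(t)\,dt$. By (13), Fubini's theorem and (15),
$$\int_{[0,\ell]}[\nu(y)-\nu_s(y)]\,dZ(s)
\ge\int_0^\ell\bar\nu(t)Z(t)\,dt-\int_{[0,\ell]}\bar\nu(s)Z(s)\kappa_s\,dZ(s)
\ge(1-\lambda)\int_0^\ell\bar\nu(t)Z(t)\,dt.$$
The last integral is positive, because $Z(t)\ge t$ and $\nu$ has an atom at $x\ge\ell$. By (14), the left side equals $\nu(y)Z(\ell)-\int_0^\ell\mathcal G_\ell y(z)\,dz$. ∎

The next two lemmas are applied to projections of a vector chain. They therefore allow stopping times of any filtration in which the future noise is independent of the past.

**Lemma 4.** *Let $d=1$, let $W$ be symmetric, and let $x\ge b>0$. If $\tau\ge1$ and $\xi_n\ge-b$ for $n<\tau$, then $\mathbb E_x\sum_{n<\tau}\lambda^n\xi_n>0$.*

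**Lemma 5.** *Let $\alpha=1$, and let $W$ be symmetric.*

*(a) If $d=1$, $x\ge a$, and $\xi_n\ge a$ for $n<\tau$, then $\mathbb E_x\sum_{n<\tau}\lambda^n\big(\xi_n-\frac{2x+a}3\big)\ge0$.*

*(b) In any dimension, $U_c(x)=0$ whenever $|x|^2\ge3c$.*

*Proof of Lemmas 4 and 5.* See Appendices C and D. ∎

A set is *star-shaped* if it contains $rx$ whenever it contains $x$ and $0\le r\le1$.

**Proposition 1.** *In Cases 1–3, the set $C_c$ of the chain $\xi_n=O^\delta_{n\delta}$ is star-shaped for every $c>0$.*

*Proof.* By (8),
$$0\le U_c\le\frac c{1-\zeta},\qquad\|U_c-U_s\|_\infty\le\frac{|c-s|}{1-\zeta},$$
and $U_c$ vanishes where $|x|^2\ge c/(1-\zeta)$. The noise has a smooth density with bounded derivatives. Hence $q_c$ is smooth, and $\nabla q_s\to\nabla q_c$ uniformly as $s\to c$. Also $q_c(0)<0$.

Almost everywhere, $\nabla U_c=-1_{C_c}\nabla q_c$. Differentiating (8) gives $\nabla q_c=2x+\lambda P(1_{C_c}\nabla q_c)$. Iterating,
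$$\tfrac12\nabla q_c(x)=\mathbb E_x\sum_{n<\tau}\lambda^n\xi_n,\qquad\tau=\min\{n\ge1:\xi_n\notin C_c\}. \tag{16}$$

*Cases 1 and 2.* We first show that if $C_c$ is star-shaped, then
$$x\cdot\nabla q_c(x)>0\quad\text{for all }x\notin C_c. \tag{17}$$

In Case 1, $C_c=(a,b)$ with $a<0<b$, and $q_c(a)=q_c(b)=0$. By (16), $\mathcal Gy=q_c'/2$, so $\int_a^b\mathcal Gy(z)\,dz=0$. Lemma 3 gives $q_c'>0$ on $[b,\infty)$. Applied to $-\xi$, it gives $q_c'<0$ on $(-\infty,a]$.

In Case 2, $C_c$ is a centered ball. Apply Lemma 4 to the projection of $\xi$ on $x/|x|$, and use (16). This proves (17).

Now we increase $c$. For small $c$, the Hessian of $PU_c$ is uniformly small, so $q_c$ is convex and $C_c$ is star-shaped. Let $c^*$ be the supremum of the levels up to which every $C_c$ is star-shaped, and suppose that $c^*<\infty$.

The set $C_{c^*}=\bigcup_{c<c^*}C_c$ is star-shaped. By (17), the radial derivative of $q_{c^*}$ is positive on its closed complement. This derivative tends to infinity with $|x|$, so it has a positive lower bound there. For all $s$ slightly above $c^*$, the function $q_s$ therefore increases along rays outside $C_{c^*}$. It is negative on $C_{c^*}$. Hence $C_s$ is star-shaped, contradicting the definition of $c^*$.

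*Case 3.* Suppose that $q_c(x)=0$. Then $|x|\ge\sqrt c$ by (8). By Lemma 5(b), the projection of $\xi$ on $x/|x|$ stays above $a=-\sqrt{3c}$ before the time $\tau$ in (16). Since $2|x|+a>0$, Lemma 5(a) gives $x\cdot\nabla q_c(x)>0$. So, along each ray, $q_c$ crosses zero only upward. ∎

### D. Solution of the Per-Sample Problem

**Theorem 5.** *In Cases 1–3, $J(rx)\le J(x)$ for $0\le r\le1$. In Case 3, also $J(x)\ge|x|^2/3$.*

*Proof.* Since $J(0)=0$, assume $r>0$. Take $J(x)<s<c$, and choose $\eta$ with $V_s^\eta(x)>0$. By Lemma 2, $U_s^\delta>0$ on a fixed ball around $x$ for all small $\delta$. By Proposition 1, the same holds on a fixed ball around $rx$.

Start at $rx$, and use at level $c$ the rule $\tau$ that is optimal at level $s$. This gives
$$\delta U_c^\delta(rx)\ge(c-s)\,\mathbb E_{rx}\sum_{n<\tau}\delta e^{-\eta\delta n}.$$
With probability at least $1/2$, $O^\delta$ remains in the ball for a fixed short time, uniformly in small $\delta$. So the right side is bounded away from zero. Hence $V_c(rx)>0$, that is, $J(rx)<c$. Let $c\downarrow J(x)$.

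The last assertion follows from Lemmas 2 and 5(b). ∎

By Theorem 5 and Lemma 1(a),(b), rules (4) and (5) are exactly $\tau_{c(\beta)}$ and $\bar\tau_{c(\beta)}$, and the stated bounds on $v$ and $\bar v$ hold. Define
$$f(\beta,z)=\mathbb E_z\int_Y^{Y+Y'}(|O_t|^2-\beta)\,dt-\varrho\,\mathbb E_zV_{c(\beta)}(O_Y). \tag{18}$$
By (9) and Lemma 1(d), both rules have $F=f(\beta)=f(\beta,0)$.

### E. A Matching Lower Bound

Let $z_i$ be the error, at time $A_i$, of the prediction from sample $i$. For policies in $\Pi_1$, $z_i=0$.

**Lemma 6.** *Let $\pi\in\Pi$ satisfy the rate constraint, and suppose that every $z_i$ lies in a set $\mathcal Z$. Let $\beta\in(\mathsf{mse}_Y,\mathsf{mse}_\infty)$ satisfy $f_*:=\inf_{z\in\mathcal Z}f(\beta,z)\le0$. Then the MSE of $\pi$ is at least $\beta+f_{\max}f_*$, with the convention $\infty\cdot0=0$.*

*Proof.* See Appendix E. ∎

*Proof of Theorems 1 and 2.* By (18), $f(\cdot,0)$ is continuous and strictly decreasing on $[\mathsf{mse}_Y,\mathsf{mse}_\infty)$. At the left endpoint it equals
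$$\mathbb E\int_0^{Y'}[w(Y+t)-w(Y)]\,dt>0.$$
At the right endpoint it tends to $-\infty$, by Lemma 1(c). This gives the unique root $\beta_0$.

If $T(\beta_0)\ge1/f_{\max}$, then by (10), policy (4) is feasible and has MSE $\beta_0$. Lemma 6 with $\mathcal Z=\{0\}$ shows that it is optimal.

Suppose instead that $T(\beta_0)<1/f_{\max}$. By Lemma 1(d), $T$ is nondecreasing and left-continuous, with right limits $\bar T$. By Lemma 1(a),(c), the open sets $\{J<c\}$ increase to $\mathbb R^d$. Hence $T(\beta)\to\infty$ as $\beta\uparrow\mathsf{mse}_\infty$. So (6) has a solution with $\beta\ge\beta_0$, and then $f(\beta)\le0$.

By (10), the randomized policy has rate $f_{\max}$ and MSE $\beta+f_{\max}f(\beta)$. This meets the bound of Lemma 6. ∎

## V. Conclusion

For a scalar OU process under squared error, the threshold structure does not depend on continuity, symmetry or unimodality of the noise. It holds for every Lévy noise of finite variance precisely when the drift does not expand distances.

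Two questions remain open here. The first is whether $J$ increases along rays for arbitrary noise when $d\ge2$. The second is whether a queued sample can ever help this estimator outside the setting of Theorem 3.

## Appendix A: Proof of Lemma 1

(a) Under the same noise, the paths from $x$ and $x'$ stay within distance $|x-x'|$. By Minkowski's inequality, $\sqrt J$ is 1-Lipschitz. Deterministic times $\tau\downarrow0$ give $J(x)\le|x|^2$.

(b) Choose $t_1$ with $w(t_1)>c$. As $M\to\infty$,
$$\inf_z\mathbb E_0\min\{|z+O_{t_1}|^2,M\}\to w(t_1).$$
Indeed, near-minimizers $z$ stay bounded, and Fatou's lemma applies. Fix $M$ for which the infimum exceeds $c$. By the Markov property, this infimum is also a lower bound for $\mathbb E_x\min\{|O_t|^2,M\}$, for all $x$ and $t\ge t_1$. Hence there is $t_0$ such that
$$\mathbb E_x\int_0^{t_0}\min\{|O_t|^2,M\}\,dt\ge ct_0\quad\text{for all }x.$$
Rounding a bounded $\tau$ up to a multiple of $t_0$ gives $\mathbb E_x\int_0^\tau|O_t|^2dt\ge c\,\mathbb E_x\tau-Mt_0$. Thus $V_c\le K:=Mt_0$.

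Next let $|x|\ge R\ge1$, and let $\rho$ be the first time that $|O_t|\le R/2$. Take a smooth $\varphi\ge0$ that equals $1$ on $\{|z|\le1/2\}$ and $0$ on $\{|z|\ge1\}$. The generator of $O$, applied to $\varphi(\cdot/R)$, is bounded by
$$K'=\theta\|\nabla\varphi\|_\infty+\tfrac12\sigma^2\|\nabla^2\varphi\|_\infty.$$
Dynkin's formula gives $\mathbb P_x(\rho\le\tau)\le K'\,\mathbb E_x[\tau\wedge\rho]$. So the reward of $\tau$ is at most $(c-R^2/4+KK')\,\mathbb E_x[\tau\wedge\rho]$. For large $R$, this forces $V_c(x)=0$.

(c) For $\theta=0$, take $\tau=1$. For $\theta>0$ and bounded $\tau$, Itô's formula gives
$$\mathbb E_x\int_0^\tau(\mathsf{mse}_\infty-|O_t|^2)\,dt=\frac{\mathbb E_x|O_\tau|^2-|x|^2}{2\theta}.$$
The law of $O_1$ is infinitely divisible and is not a point mass, so it has unbounded support [16, §24]. Hence $O$ leaves every ball almost surely. Truncated exit times make the right side arbitrarily large.

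(d) The function $V_c^\eta$ is a supremum of quadratic polynomials in $x$ with bounded coefficients, so it is continuous. We use the following standard fact [17, Theorem 2.2]: if a reward process is continuous on a compact time interval and its absolute value has an integrable supremum, then the first time it meets its Snell envelope is optimal.

Apply this on $[0,\infty]$. By the Markov property, the envelope exceeds the reward by $e^{-\eta t}V_c^\eta(O_t)$. So the exit time $\tau^\eta$ from $\{V_c^\eta>0\}$ attains $V_c^\eta$.

These open sets increase to $\{J<c\}$ as $\eta\downarrow0$. Since $O$ is quasi-left-continuous, $\tau^\eta\uparrow\tau_c$. The same argument gives $\tau_s\uparrow\tau_c$ as $s\uparrow c$.

For $c<c'<\mathsf{mse}_\infty$, using $\tau^\eta$ at level $c'$ shows that
$$(c'-c)\,\mathbb E_x\int_0^{\tau^\eta}e^{-\eta t}dt\le\sup V_{c'}.$$
So $\mathbb E_x\tau_c$ is bounded. The process is bounded before $\tau_c$, so dominated convergence shows that $\tau_c$ attains $V_c$.

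Finally, $\tau_s\downarrow\bar\tau_c$ as $s\downarrow c$, by definition. Dominated convergence and continuity of $s\mapsto V_s(x)$ show that $\bar\tau_c$ attains $V_c$ as well. ∎

## Appendix B: Proof of Lemma 2

Let $t_\delta=\delta\lfloor t/\delta\rfloor$. By mean-square continuity and dominated convergence,
$$\mathbb E_x\int_0^\infty\Big|e^{-\eta t_\delta}(c-|O^\delta_{t_\delta}|^2)-e^{-\eta t}(c-|O_t|^2)\Big|\,dt\to0.$$
So the discrete and continuous rewards differ by $o(1)$, uniformly over stopping times on the grid. Rounding any fixed stopping time up to the grid changes its continuous reward by $o(1)$. Adding $B$ to the filtration does not change the continuous value, as one sees by conditioning on $B$. This proves pointwise convergence.

The functions $\delta U_c^\delta$ are suprema of quadratic polynomials with uniformly bounded coefficients. Hence the convergence is locally uniform.

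The Bellman equation (8) holds for every filtration of the stated kind. So the limit $V_c^\eta$ does not depend on the filtration, and neither does $V_c=\sup_\eta V_c^\eta$. ∎

## Appendix C: Proof of Lemma 4

Let $[z]$ be the point of $[-b,b]$ nearest to $z$. Let $h$ be the bounded solution of
$$h(z)=[z]+\lambda Ph([z]).$$
Iteration from $0$ shows that $h$ is odd and nondecreasing, with maximum $h(b)\ge b$. For $z\ge-b$, we have $Ph(z)\ge Ph([z])$, so $-\mathcal Lh(z)\le z$. By (7),
$$\mathbb E_x\sum_{n<\tau}\lambda^n\xi_n\ge h(x)-\mathbb E_x[\lambda^\tau h(\xi_\tau)]\ge(1-\lambda)h(b)>0.\qquad∎$$

## Appendix D: Proof of Lemma 5

For a scalar symmetric walk, let
$$H_{a,r}(z)=\sum_{n\ge0}\lambda^n\,\mathbb P_z(\xi_0,\dots,\xi_n\in[a,r]).$$
This function vanishes outside $[a,r]$, and $\mathcal LH_{a,r}=-1$ on $[a,r]$. We claim that
$$\int_a^z\lambda PH_{a,r}(z)\,dr\le\frac{z-a}2\qquad(z\ge a). \tag{19}$$

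Let $\Sigma_k=W_1+\dots+W_k$, with $\Sigma_0=0$. Let $R_n$ be the range (maximum minus minimum) of $\Sigma_0,\dots,\Sigma_n$, and let $R_n'$ be the range of $\Sigma_1,\dots,\Sigma_n$. The left side of (19) equals
$$\sum_{n\ge1}\lambda^n\,\mathbb E\Big[\big(-\max_{1\le k\le n}\Sigma_k\big)^+;\ R_n\le z-a\Big].$$
Now
$$R_n-R_n'=\big(-\max_{1\le k\le n}\Sigma_k\big)^++\big(\min_{1\le k\le n}\Sigma_k\big)^+.$$
By symmetry, the $n$-th expectation is $\frac12\mathbb E[R_n-R_n';R_n\le z-a]$. Reversing the order of the steps turns it into $\frac12\mathbb E[R_n-R_{n-1};R_n\le z-a]$. Drop the factors $\lambda^n$. The sum then telescopes to at most $(z-a)/2$, which proves (19).

(a) Put $\Phi=\int_a^xH_{a,r}\,dr$. Then $\Phi\ge0$ and $\Phi(x)=0$. For $z\ge a$, (19) gives
$$\mathcal L\Phi(z)\le-(x-z)^++\frac{z-a}2\le\frac32\Big(z-\frac{2x+a}3\Big).$$
Apply (7).

(b) Fix a unit vector $u$, and form $H$ from the projected walk $u\cdot\xi_n$. Put
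$$\Psi=\int_0^{\sqrt{3c}}\frac{2r}3H_{-r,r}\,dr.$$
For $0\le r\le z$, we have $H_{-r,r}\le H_{-z,r}$. So (19) with $a=-z$ gives, for $z\ge0$,
$$\mathcal L\Psi(z)\le-\frac{(3c-z^2)^+}3+\frac{2z}3\cdot z\le z^2-c.$$
By symmetry, the same bound holds for $z<0$.

Since $\lambda=\zeta$, the function $x\mapsto\Psi(u\cdot x)$ is a bounded nonnegative supersolution of (8). Hence $U_c(x)\le\Psi(u\cdot x)$. For $u=x/|x|$, the right side vanishes when $|x|^2\ge3c$. ∎

## Appendix E: Proof of Lemma 6

Define $\varrho_\eta=\mathbb Ee^{-(2\theta+\eta)Y}$ and $c_\eta=\mathbb E[e^{-\eta Y}(\beta-w(Y))]/\varrho_\eta$. Condition on the information available at $A_i$ before $Y_i$ is drawn. The splitting used in (9), together with Lemma 2 and $0\le V_c^\eta\le V_c$, gives
$$\mathbb E\int_{D_i}^{D_{i+1}}e^{-\eta t}(|\varepsilon_t|^2-\beta)\,dt\ge\mathbb E\big[e^{-\eta A_i}f^\eta(z_i)\big], \tag{20}$$
where
$$f^\eta(z)=\mathbb E_z\int_Y^{Y+Y'}e^{-\eta t}(|O_t|^2-\beta)\,dt-\varrho_\eta\,\mathbb E_zV_{c_\eta}(O_Y).$$
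Infinite waiting times are allowed here.

The first term of $f^\eta$ has the form $k_\eta|z|^2+k_\eta'$. As $\eta\downarrow0$, its coefficients converge to those in (18), and $k_0>0$. The second term converges uniformly in $z$, because $V_c$ is convex in $c$ and uniformly bounded for $c$ near $c(\beta)$. Therefore $\inf_{\mathcal Z}f^\eta\to f_*$.

For nondecreasing $Q$, the Abelian inequality states that
$$\limsup_{\eta\downarrow0}\eta\int_0^\infty e^{-\eta t}dQ(t)\le\limsup_{T\to\infty}\frac{Q(T)}T.$$
Apply it to $Q=\mathbb EN$. Since $A_i\ge S_i$ and $A_i\ge Y_0+\dots+Y_{i-1}$,
$$\limsup_{\eta\downarrow0}\eta\sum_i\mathbb Ee^{-\eta A_i}\le\min\{f_{\max},1/\mathbb EY\}.$$
Sum (20) over $i$, multiply by $\eta$, and let $\eta\downarrow0$. The Abelian inequality for $Q(T)=\mathbb E\int_0^T|\varepsilon_t|^2dt$ completes the proof. ∎

## Appendix F: Proof of Theorem 3

Symmetric unimodal laws are closed under convolution (Wintner's theorem) and under weak limits [18, Ch. 1]. So $O_t$ under $\mathbb P_0$ is symmetric and unimodal, as is the noise of the discrete chain.

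Convolution with such a law preserves the class of bounded even functions that are nonincreasing on $[0,\infty)$. Iterating (8) shows that $U_c^\delta$ belongs to this class. By Lemma 2, so does $V_c$.

Hence $z\mapsto\mathbb E_zV_c(O_Y)$ is largest at $0$. The first term of (18) is smallest at $0$. So $f(\beta,z)\ge f(\beta,0)$ for all $z$, and Lemma 6 with $\mathcal Z=\mathbb R$ proves optimality in $\Pi$.

For Brownian noise, the exit time from $(-r,r)$, starting at $0$, earns
$$\frac2{\sigma^2}\int_0^re^{\theta z^2/\sigma^2}\int_0^z(c-s^2)e^{-\theta s^2/\sigma^2}ds\,dz.$$
The closed interval gives the same exit time almost surely. By Lemma 1(d), both $v$ and $\bar v$ maximize this expression. So both equal the unique positive root $r$ of
$$\int_0^r(c-s^2)e^{-\theta s^2/\sigma^2}ds=0.$$
For $\theta=0$, the root is $\sqrt{3c}$. For $\theta>0$, integration by parts gives $G(\sqrt\theta\,r/\sigma)=\mathsf{mse}_\infty/(\mathsf{mse}_\infty-c)$. Substitute $c=c(\beta)$ and use $\varrho\,\mathsf{mse}_\infty=\mathsf{mse}_\infty-\mathsf{mse}_Y$. ∎

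## Appendix G: Proof of Theorem 4

Rescale time so that $\theta=-1$. Let $Y\equiv1$, and let $L$ jump by $+1.2$ and by $-1.2$, each at rate $\omega=1/100$. Choose $\beta$ with $c(\beta)=1$. Define $V=V_1$ as in Section IV-A, using the filtration of $L$. Between jumps, the error moves from $x$ to $xe^t$.

*An upper bound on $V$.* Let $V^{(n)}$ be the value when stopping is forced at the $n$-th jump. Then $V^{(0)}=0$ and $V^{(n)}\uparrow V$. Conditioning on the first jump gives
$$V^{(n+1)}(x)\le\int_0^\infty e^{-2\omega t}\Big[1-x^2e^{2t}+\omega\sum_\pm V^{(n)}(xe^t\pm1.2)\Big]^+dt.$$
Suppose that $V^{(n)}\le2/\omega$ everywhere and $V^{(n)}\le1/\omega$ on $\{|x|\ge1\}$. One of the two landing points has modulus at least $1$, so the bracket is at most $4-x^2e^{2t}$. Hence $V^{(n+1)}(x)\le\min\{2/\omega,\,4\log^+(2/|x|)\}$. This preserves the induction hypothesis, so
$$V(x)\le\min\{2/\omega,\ 4\log^+(2/|x|)\}. \tag{21}$$

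*Waiting is profitable near $1.2$.* Start at $1.2$ and wait at most $t_0$. Stop at the first jump if it is upward. If it is downward, continue until the next jump or until the error reaches $1$.

A downward jump at time $t$ lands at $z=1.2(e^t-1)$. The reward from there is
$$\int_0^{\log(1/z)}e^{-2\omega s}(1-z^2e^{2s})\,ds,$$
which tends to $1/(2\omega)$ as $t\downarrow0$. The total reward is therefore $(1-1.44+0.5)t_0+o(t_0)$, which is positive for small $t_0$. Since $V$ is lower semicontinuous, it has a positive lower bound near $1.2$.

*Waiting through $[1.12,1.15]$ is unprofitable.* Take a threshold rule whose right endpoint is at least $1.15$, and start from $x\in[1.1,1.12]$. By (21), its reward is at most
$$\int_0^{t_1}e^{-2\omega t}k(xe^t)\,dt,\qquad k(z)=1-z^2+0.04\log^+\frac2{|z-1.2|},$$
for some $t_1$ with $xe^{t_1}\ge1.15$.

On $[1.1,1.15]$ we have $k\le-0.21+0.04\log40<-0.06$. The path spends at least $\log(1.15/1.12)>0.026$ time units there, with $e^{-2\omega t}>0.99$. This part contributes less than $-1.5\cdot10^{-3}$.

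For $z\ge1.15$ we have $k(z)\le0.04\log^+(2e^{-8}/|z-1.2|)$ and $dt\le dz$. This part contributes at most $0.16e^{-8}<10^{-4}$. So the reward is below $-10^{-3}$, whereas $V(x)\ge0$.

*Comparison of policies.* Under $\mathbb P_0$, the law of $O_1$ charges every neighborhood of $1.2$, through one late upward jump. It also charges $[1.1,1.12]$, through an upward jump followed by a downward one.

A rule with right endpoint below $1.15$ stops at once near $1.2$, and so loses a fixed amount relative to $V$ there. Every other threshold rule loses a fixed amount on $[1.1,1.12]$. Also, $f(\beta,0)\le w(2)-\beta<0$, because $w(2)<1$ and $\beta>e^2$. By (9), there is therefore $f_1\in(f(\beta,0),0)$ such that every threshold policy has $F\ge f_1$.

Each bounded stopping time of $L$ has a reward that is continuous in $x$. Hence $V$ is the supremum of countably many such rewards. Choosing among finitely many of these stopping times according to $O_1$ gives a bounded rule $\tau'$ with $F(\tau')<f_1$.

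Set $f_{\max}=1/(1+\mathbb E\tau')$. By (10), the policy that uses $\tau'$ is feasible and has MSE
$$\beta+f_{\max}F(\tau')<\beta+f_{\max}f_1.$$
Since $f_1<0$, (10) also shows that every feasible threshold policy has MSE at least $\beta+f_{\max}f_1$. ∎
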